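\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\setlist[itemize]{leftmargin=*,itemsep=3pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}
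\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\newcommand{\one}{\mathbf{1}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\title[$\mathrm{GL}_1(D)\times\mathrm{GL}_{n-1}(D)$-distinguished representations]
{A short proof of the classification of
$\mathrm{GL}_1(D)\times\mathrm{GL}_{n-1}(D)$-distinguished representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a quaternion division algebra over a $p$-adic field.
For $n>2$, the irreducible representations of $\mathrm{GL}_n(D)$
distinguished by $\mathrm{GL}_1(D)\times\mathrm{GL}_{n-1}(D)$ were
described conjecturally by Dagar, Sharma, and Verma. Their conjecture was
proved by Chen and Huang, and again by Sharma. We give a short proof that
treats all $n>2$ at once and does not use the classification of
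irreducible representations. A Fourier transform turns the period into a
Shalika functional on a Jacquet module, and a multiplicity count then
identifies the representation.
\end{abstract}

\maketitle

\section{Introduction}

A representation of a group is distinguished by a subgroup if it carries
a nonzero linear form invariant under that subgroup. When the group is a
general linear group and the subgroup is a maximal Levi subgroup, such
forms are called linear periods. This paper concerns the Levi subgroup of
type $(1,n-1)$ over a quaternion algebra.

Throughout, $F$ is a non-Archimedean local field of characteristic zero
and $D$ is a quaternion division algebra with centre $F$. Put
$G_n=\GL_n(D)$ and
\begin{align*}
H_n=H_{1,n-1}=\{\diag(a,g):a\in G_1,\ g\in G_{n-1}\}.
\end{align*}
A smooth complex representation $\pi$ of $G_n$ is $H_n$-distinguished
when $\Hom_{H_n}(\pi,\one)\ne0$.

For the split group, the closely related problem of
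$\GL_{n-1}(F)$-distinction was solved by Prasad \cite{Pra93} for $n=3$ and
by Venketasubramanian \cite{Ven13} in general. Over $D$, the case $n=2$ is
treated by Raghuram \cite{Rag07} and Gan--Takeda \cite{GT10}. Dagar,
Sharma, and Verma settled the cases $n=3,4$ and made the following
prediction. Here $\one_r$ is the trivial character of $G_r$, and $\times$
is normalized parabolic induction.

\begin{conjecture}[{\cite[Conjecture 1.1]{DSV}}]\label{conj:main}
For $n>2$, the irreducible $H_n$-distinguished representations of $G_n$
are $\one_n$ and those products
\[
\one_{n-2}\times\tau
\]
which are irreducible, with $\tau$ running over the infinite-dimensional
irreducible $H_{1,1}$-distinguished representations of $G_2$.
\end{conjecture}

We give a new proof of the following theorem of Chen and Huang \cite{CH}.

\begin{thrm}\label{thm:main}
Conjecture~\ref{conj:main} is true for all $n>2$.
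\end{thrm}

The two earlier proofs write a distinguished representation as a quotient
of an induced one, study the orbits of $H_n$ on a Grassmannian, and then
sort the possible constituents by their multisegments. The proof in
\cite{CH} takes the cases $n=3,4$ from \cite{DSV}. It also uses the
vanishing of periods of discrete series \cite{ALMSY24}, the theory of
twisted periods of $G_2$, the M\oe glin--Waldspurger algorithm, and
S\'echerre's theorem on unitary induction \cite{Sec09}. Sharma
\cite{Sha26} proves considerably more: he allows any division algebra and
twisted periods, and obtains multiplicity one. His proof is an induction
on $n$ through twisted periods. It has separate arguments for $n=3,4$ and
uses the Zelevinsky and Langlands classifications.

None of these tools is needed below. Besides the general theory of
\cite{BZ76,BZ77}, we quote only the irreducibility of a few unramified
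principal series of $G_2$ and $G_3$, and the description of the
contragredient by an involution. In particular, no earlier result on
linear periods is used, even in rank two.

\subsection*{Outline of the proof}

The group $H_n$ normalizes an abelian unipotent radical $U\simeq D^{n-1}$
and permutes its nontrivial characters transitively. Expand a period of an
irreducible representation $\pi$ along $U$. The trivial character can
carry the whole period only if $\pi=\one_n$. The other characters produce
a linear form on the Jacquet module $r_{2,n-2}(\pi)$ which is a Shalika
functional for $G_2$ and is invariant under $G_{n-2}$.

Thus, for $\pi\ne\one_n$, this Jacquet module has a constituent
$\tau\otimes\one_{n-2}$ where $\tau$ has a Shalika functional. The same
argument for $\pi^\vee$ shows that $\pi$ is a quotient of some
$\sigma\times\one_{n-2}$. A count with the geometric lemma gives
$\sigma\simeq\tau$ and leaves no room for a kernel. So the irreducibility
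of the induction comes out of the argument, and no list of constituents is
required. The expansion along $U$ also gives the converse, and for $n=2$
it matches Shalika functionals with linear periods.

The ingredients have well-known sources. The expansion along $U$ is the
first step of the mirabolic filtration of Bernstein and Zelevinsky
\cite[\S5]{BZ76}, which Prasad \cite{Pra93} applied to
$\GL_{n-1}(F)$-distinction. It is a smooth instance of the unfolding of
Sakellaridis and Venkatesh \cite[\S9.5]{SV17}. The link between
$\GL_{n-1}\backslash\GL_n$ and the Whittaker model of $\GL_2$ is known for
$L^2$-spectra; see \cite{GG14}. For $n=2$ the expansion is the Kirillov
theory of \cite{PR00,Rag07}, and Corollary~\ref{cor:rank-two} is contained
in \cite[Theorem~B]{Sha26}. Detecting subrepresentations by multiplicities
in Jacquet modules is standard \cite{LM16}, and the parity argument in
Proposition~\ref{prop:rigid} is a small case of a device of Jantzen
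\cite{Jan07} and M\'inguez \cite{Min09}. What is new here is the way these
ideas combine to give the classification.

\subsection*{Organization of the paper}

Section~2 lists the facts that we quote and introduces Shalika
functionals. Section~3 contains the expansion along $U$ and the
multiplicity count. Theorem~\ref{thm:main} is deduced in Section~4.

\section{Conventions and preliminaries}

All representations are smooth and complex, and $G_0$ is the trivial
group. We write $\Irr(G_n)$ for the irreducible representations of $G_n$
up to isomorphism, $\pi^\vee$ for the contragredient of $\pi$, and
$\nu=|\mathrm{Nrd}|_F$. Unless it is followed by $\one_r$, a power of
$\nu$ in a product is a character of $G_1$.

\subsection{Representations of $G_n$}

Let $P_{k,l}=(G_k\times G_l)U_{k,l}$ be the block upper triangular
parabolic subgroup of $G_{k+l}$, and let $r_{k,l}$ be its normalized
Jacquet functor. The modulus character is
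$\delta_{k,l}(g_1,g_2)=\nu(g_1)^{2l}\nu(g_2)^{-2k}$, so that
\begin{equation}\label{eq:jacquet-trivial}
r_{k,l}(\one_{k+l})=\nu^{-l}\one_k\otimes\nu^{k}\one_l,
\qquad
r_{1,\dots,1}(\one_m)=\nu^{1-m}\otimes\nu^{3-m}\otimes\dots\otimes\nu^{m-1}.
\end{equation}
An irreducible representation \emph{occurs} in a representation of finite
length if it is one of its composition factors.

We use the following facts from \cite{BZ77,Tad90} freely. Induction and
Jacquet functors are exact and transitive, and they preserve finite
length. Induction commutes with contragredients, and the composition
factors of a product do not depend on the order of its factors. Each
$\pi\in\Irr(G_n)$ has a cuspidal support $\supp\pi$, which is a multiset.
If $\pi$ occurs in $\alpha\times\beta$, or $\alpha\otimes\beta$ occurs in
$r_{k,l}(\pi)$, with $\alpha,\beta$ irreducible, then
$\supp\pi=\supp\alpha+\supp\beta$. Every irreducible representation of
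$G_1$ is cuspidal.

We shall refer to four further facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:frob}
\emph{Frobenius reciprocity.} One has
$\Hom(X,\alpha\times\beta)=\Hom(r_{k,l}(X),\alpha\otimes\beta)$. In
particular, if $\alpha,\beta$ are irreducible and $X$ is a nonzero
subrepresentation of $\alpha\times\beta$, then $\alpha\otimes\beta$ is a
quotient of $r_{k,l}(X)$.

\item\label{S:geom}
\emph{The geometric lemma} \cite[2.12]{BZ77}. For $\pi_i\in\Irr(G_{n_i})$,
in the Grothendieck group,
\[
r_{k,l}(\pi_1\times\pi_2)=\sum(\alpha_1\times\alpha_2)\otimes(\beta_1\times\beta_2).
\]
The sum is over $k_1+k_2=k$ with $0\le k_i\le n_i$, and over the
composition factors $\alpha_i\otimes\beta_i$ of $r_{k_i,n_i-k_i}(\pi_i)$.
Likewise, the composition factors of $r_{1,\dots,1}(\pi_1\times\pi_2)$ are
the shuffles of those of $r_{1,\dots,1}(\pi_1)$ with those of
$r_{1,\dots,1}(\pi_2)$.

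\item\label{S:ps}
\emph{Unramified principal series} \cite{Tad90}. For real $a_i$, the
product $\nu^{a_1}\times\dots\times\nu^{a_k}$ is irreducible if no
difference $a_i-a_j$ equals $2$. (We need this only for $k=2$ and for
$\one_1\times\one_1\times\one_1$.) The representation
$\nu^{-1}\times\nu=C^\infty(P_{1,1}\backslash G_2)$ has length two. The
constants form the subrepresentation $\one_2$, and the quotient is the
Steinberg representation $\St_2$.

\item\label{S:dual}
\emph{The contragredient} \cite{MuS00,Rag02}. If $\pi\in\Irr(G_n)$, then
$\pi^\vee$ is isomorphic to the twist of $\pi$ by
$g\mapsto{}^t\bar g^{-1}$. This automorphism preserves $H_n$, so $\pi$ is
$H_n$-distinguished if and only if $\pi^\vee$ is.
\end{enumerate}

\subsection{Shalika functionals}

Let $\psi$ be the character of $D$ obtained by composing the reduced trace
with a nontrivial character of $F$. The Shalika subgroup $S\subset G_2$
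and its character $\Psi$ are
\begin{align*}
S=\left\{\begin{pmatrix}a&b\\0&a\end{pmatrix}:a\in D^\times,\ b\in D\right\},
\qquad
\Psi\begin{pmatrix}a&b\\0&a\end{pmatrix}=\psi(a^{-1}b).
\end{align*}
A \emph{Shalika functional} on a representation $\tau$ of $G_2$ is a
nonzero element of $\Hom_S(\tau,\Psi)$. The next lemma is a standard
computation; compare \cite{PR00}.

\begin{lemma}\label{lem:shalika}
Suppose that $\tau\in\Irr(G_2)$ has a Shalika functional. Then $\tau$ is
infinite-dimensional. If $\supp\tau$ contains a character $\chi$ of $G_1$,
then $\supp\tau=\{\chi^{-1},\chi\}$.
\end{lemma}

\begin{proof}
Put $N=U_{1,1}\simeq D$. The kernel of a finite-dimensional representation
of $G_2$ is open and normal, so it contains $N$. This proves the first
assertion.

For the second, $\tau$ occurs in $\rho\times\chi$ for some
$\rho\in\Irr(G_1)$. Filter $\rho\times\chi$ by the two Bruhat cells. The
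group $N$ acts trivially on the piece from the closed cell. The piece from
the open cell is $C_c^\infty(D,\rho)$, where $N$ acts by translation and
$\diag(a,a)$ sends $f$ to $x\mapsto\chi(a)\rho(a)f(a^{-1}xa)$. Hence the
twisted Jacquet module $(\rho\times\chi)_{N,\psi}$ is the irreducible
representation $\chi\rho$ of the diagonal $D^\times$. By exactness,
$\tau_{N,\psi}$ is a subquotient of it. Since $\tau_{N,\psi}$ has a
nonzero $D^\times$-invariant form, $\chi\rho$ is trivial.
\end{proof}

\section{Periods and Jacquet modules}

In this section we first compare $H_n$-periods with Shalika functionals on
a Jacquet module. We then show that this Jacquet module identifies the
quotients of $\sigma\times\one_m$ that concern us.

\subsection{Unfolding the period}

Let $n\ge2$, and put $m=n-2$, $H=H_n$ and $U=U_{1,n-1}$. For a
representation $\pi$ of $G_n$, let $\pi_U$ be the unnormalized Jacquet
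module and let $\pi(U)$ be the kernel of $\pi\to\pi_U$. Define
\begin{align*}
\Sh(\pi)=\Hom_{S\times G_m}\bigl(r_{2,m}(\pi),\Psi\otimes\one_m\bigr).
\end{align*}
For $n=2$ this is $\Hom_S(\pi,\Psi)$.

\begin{lemma}\label{lem:unfold}
There is an isomorphism $\Hom_H(\pi(U),\one)\simeq\Sh(\pi)$.
\end{lemma}

\begin{proof}
Identify $U$ with the rows $x$ of length $n-1$ over $D$. Its characters
are $\psi_y(x)=\psi(xy)$, where $y\in D^{n-1}$ is a column. The element
$\diag(a,g)\in H$ acts on them by $y\mapsto gya^{-1}$. So the nonzero
columns form one orbit, and the stabilizer of the first basis vector $e$
is
\begin{align*}
R=\left\{\begin{pmatrix}a&0&0\\0&a&z\\0&0&g\end{pmatrix}:
a\in D^\times,\ z\in M_{1,m}(D),\ g\in G_m\right\}\simeq P_{1,m}.
\end{align*}

The Fourier transform identifies the Hecke algebra of $U$ with
$C_c^\infty(D^{n-1})$ under pointwise multiplication. Therefore $\pi$ is
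the space of compactly supported sections of an $H$-equivariant
$\ell$-sheaf on $D^{n-1}$, whose stalk at $y$ is $\pi_{U,\psi_y}$. The
subspace $\pi(U)$ consists of the sections vanishing at $0$, that is, the
compactly supported sections on the open orbit $H/R$. Thus, exactly as in
\cite[\S5]{BZ76},
\begin{align*}
\pi(U)\simeq\ind_R^H(\pi_{U,\psi_e}),
\end{align*}
where $\ind$ is unnormalized compact induction. Since $H$ is unimodular,
Frobenius reciprocity for compact induction \cite[2.29]{BZ76} gives
\begin{align*}
\Hom_H(\pi(U),\one)\simeq\Hom_R(\pi_{U,\psi_e},\delta_{1,m}).
\end{align*}
The right side is the space of linear forms on $\pi$ which transform under
$RU$ by the character
\begin{align*}
\begin{pmatrix}a&b&*\\0&a&*\\0&0&g\end{pmatrix}
\longmapsto\psi(a^{-1}b)\,\nu(a)^{2m}\nu(g)^{-2}.
\end{align*}
Now $RU=(S\times G_m)U_{2,m}$. The character above is trivial on
$U_{2,m}$ and equals $(\Psi\otimes\one_m)\,\delta_{2,m}^{1/2}$ on
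$S\times G_m$. So this space is $\Sh(\pi)$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $n\ge2$ and $\pi\in\Irr(G_n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pi$ is $H_n$-distinguished and $\pi\not\simeq\one_n$, then
$\Sh(\pi)\ne0$.
\item If $\Sh(\pi)\ne0$ and $\nu^{1-n}\notin\supp\pi$, then $\pi$ is
$H_n$-distinguished.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\pi$ is distinguished and $\Sh(\pi)=0$. By
Lemma~\ref{lem:unfold}, a period vanishes on $\pi(U)$, so it is invariant
under $HU=P_{1,n-1}$. Hence $\pi$ embeds in
\begin{align*}
J=C^\infty(P_{1,n-1}\backslash G_n)=\nu^{1-n}\times\nu\one_{n-1}.
\end{align*}
By \ref{S:geom} and \eqref{eq:jacquet-trivial},
\begin{align*}
r_{1,n-1}(J)=\nu^{1-n}\otimes\nu\one_{n-1}
+\nu^{3-n}\otimes(\nu^{1-n}\times\nu^2\one_{n-2}).
\end{align*}
The first term occurs only once, so by \ref{S:frob} $J$ has only one
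irreducible subrepresentation. This is the space of constants, and
therefore $\pi\simeq\one_n$.

(ii) By Lemma~\ref{lem:unfold} there is a nonzero $H$-invariant form
$\lambda$ on $\pi(U)$. We extend it to $\pi$. Let $\mathcal O$ be the ring
of integers of $D$ and $\varpi$ a uniformizer. On any representation of
$H$, define
\begin{align*}
Tv=\int_{\varpi\mathcal O^\times}\diag(a,I_{n-1})\,v\,da,
\end{align*}
where the Haar measure of $D^\times$ gives $\mathcal O^\times$ volume one.
The set $\varpi\mathcal O^\times$ is stable under conjugation, so $T$
commutes with $H$. On an irreducible representation $\xi\otimes\eta$ of
$H$, the operator $T$ is the scalar $\xi(\varpi)$ if $\xi$ is a character
trivial on $\mathcal O^\times$, and is zero otherwise. Thus $T=1$ there
only if $\xi=\one_1$.

The composition factors of $\pi_U$ have the form
$\nu^{n-1}\rho\otimes\eta$ with $\rho\in\supp\pi$. By hypothesis, $T$ acts
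on each of them by a scalar different from $1$. As $\pi_U$ has finite
length, there is a polynomial $f$ with $f(1)=1$ and $f(T)\pi_U=0$. Then
$f(T)\pi\subset\pi(U)$, and $\lambda\circ f(T)$ is an $H$-invariant form
on $\pi$. It extends $\lambda$, because $\lambda\circ T=\lambda$ on
$\pi(U)$.
\end{proof}

Taking $n=2$, we recover all that we need about $G_2$.

\begin{corollary}\label{cor:rank-two}
A representation $\tau\in\Irr(G_2)$ has a Shalika functional if and only
if it is infinite-dimensional and $H_{1,1}$-distinguished.
\end{corollary}

\begin{proof}
The ``if'' part is Proposition~\ref{prop:compare}(i). Conversely, let
$\tau$ have a Shalika functional. It is infinite-dimensional by
Lemma~\ref{lem:shalika}. If $\nu^{-1}\notin\supp\tau$, apply
Proposition~\ref{prop:compare}(ii). Otherwise $\tau\simeq\St_2$, by
Lemma~\ref{lem:shalika} and \ref{S:ps}. The group $H_{1,1}$ fixes two
points $0,\infty$ of $P_{1,1}\backslash G_2$, and
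$f\mapsto f(0)-f(\infty)$ is a nonzero period on
$\St_2=C^\infty(P_{1,1}\backslash G_2)/\mathbb C$.
\end{proof}

\subsection{Quotients of $\sigma\times\one_m$}

\begin{proposition}\label{prop:rigid}
Let $m\ge1$ and $\sigma,\tau\in\Irr(G_2)$, and assume that $\tau$ has a
Shalika functional. Let $\pi$ be an irreducible quotient of
$\sigma\times\one_m$ such that $\tau\otimes\one_m$ occurs in
$r_{2,m}(\pi)$. Then $\sigma\simeq\tau$ and $\pi\simeq\tau\times\one_m$.
\end{proposition}

\begin{proof}
Put $I=\sigma\times\one_m$ and $\chi=\nu^{1-m}$, and let $K$ be the kernel
of $I\onto\pi$. We must show that $\sigma\simeq\tau$ and $K=0$. By
\ref{S:frob},
\begin{equation}\label{eq:kernel}
K\ne0\quad\Longrightarrow\quad
\sigma\otimes\one_m\text{ occurs in }r_{2,m}(K).
\end{equation}
By \ref{S:geom} and \eqref{eq:jacquet-trivial},
\begin{equation}\label{eq:geom}
r_{2,m}(I)=\sigma\otimes\one_m
+\sum_{\rho_1\otimes\rho_2}(\rho_1\times\chi)\otimes(\rho_2\times\nu\one_{m-1})
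+\nu^{2-m}\one_2\otimes(\sigma\times\nu^2\one_{m-2}).
\end{equation}
Here $\rho_1\otimes\rho_2$ runs over the composition factors of
$r_{1,1}(\sigma)$, and the last term is absent if $m=1$. The
representation $\tau\otimes\one_m$ occurs in \eqref{eq:geom}. It does not
occur in the last term, since $\tau$ is infinite-dimensional.

\smallskip
\noindent\emph{First case: $\tau\otimes\one_m$ does not occur in the
middle sum.}
Then $\sigma\simeq\tau$, and $\tau\otimes\one_m$ occurs exactly once in
$r_{2,m}(I)$. That occurrence belongs to $r_{2,m}(\pi)$, so $K=0$ by
\eqref{eq:kernel}.

\smallskip
\noindent\emph{Second case: $\tau\otimes\one_m$ occurs in the term indexed
by $\rho_1\otimes\rho_2$.}
Comparing the supports of $\one_m$ and $\nu\one_{m-1}$ gives
$\rho_2=\chi$, and Lemma~\ref{lem:shalika} gives $\rho_1=\chi^{-1}$. So
both $\sigma$ and $\tau$ occur in $\chi^{-1}\times\chi$, and
$\chi^{-1}\otimes\chi$ occurs in $r_{1,1}(\sigma)$. If $m\ne2$, then
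$\chi^{-1}\times\chi$ is irreducible by \ref{S:ps}. If $m=2$, its factors
are $\one_2$ and $\St_2$. Neither $\tau$ nor $\sigma$ is then $\one_2$,
because $\tau$ is infinite-dimensional and
$r_{1,1}(\one_2)=\chi\otimes\chi^{-1}\ne\chi^{-1}\otimes\chi$. Hence
$\sigma\simeq\tau$ for every $m$.

If $m=1$, then $I=\one_1\times\one_1\times\one_1$ is irreducible by
\ref{S:ps}. Let $m\ge2$, so that $\chi^{-1}\ne\chi$. For a subquotient $X$
of $I$, let $\mu(X)$ be the multiplicity in $r_{1,\dots,1}(X)$ of
\begin{align*}
w=(\chi^{-1}\otimes\chi)\otimes(\chi\otimes\nu^{3-m}\otimes\dots\otimes\nu^{m-1}).
\end{align*}
This number has three properties.
\begin{itemize}
\item If $\tau\otimes\one_m$ occurs in $r_{2,m}(X)$, then $\mu(X)>0$. This
follows from transitivity of Jacquet functors and
\eqref{eq:jacquet-trivial}.
\item $\mu(X)$ is even. To see this, pass through the Levi subgroup with a
block $G_2$ in positions $2$ and $3$. Since $\chi\times\chi$ is
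irreducible, it is the only irreducible representation of $G_2$ whose
Jacquet module contains $\chi\otimes\chi$, and it contains it twice.
\item $\mu(I)=2$. Indeed, $r_{1,\dots,1}(\one_m)$ begins with $\chi$, so in
a shuffle equal to $w$ the first entry comes from $\tau$. The factor of
$r_{1,1}(\tau)$ involved is therefore $\chi^{-1}\otimes\chi$, which has
multiplicity one. Its second entry goes to position $2$ or position $3$.
\end{itemize}
It follows that $\mu(\pi)=2$ and $\mu(K)=0$. By \eqref{eq:kernel} and the
first property, $K=0$.
\end{proof}

\section{Proof of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=n-2\ge1$. If either of $\tau\times\one_m$ and $\one_m\times\tau$ is
irreducible, then the two are isomorphic, so we may work with the first.

\smallskip
\noindent\emph{Necessity.}
Let $\pi\in\Irr(G_n)$ be $H_n$-distinguished and nontrivial. By
\ref{S:dual}, so is $\pi^\vee$. Proposition~\ref{prop:compare}(i) gives
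$\Sh(\pi)\ne0$ and $\Sh(\pi^\vee)\ne0$.

A nonzero element of $\Sh(\pi)$ induces a nonzero
$(S\times G_m,\Psi\otimes\one_m)$-equivariant form on some composition
factor of $r_{2,m}(\pi)$. That factor must be $\tau\otimes\one_m$, where
$\tau\in\Irr(G_2)$ has a Shalika functional.

Since $\Sh(\pi^\vee)\ne0$, the $G_m$-coinvariants of $r_{2,m}(\pi^\vee)$
are nonzero. They have finite length, so they have a quotient
$\sigma^\vee\otimes\one_m$ with $\sigma\in\Irr(G_2)$. By \ref{S:frob},
$\pi^\vee\into\sigma^\vee\times\one_m$, and therefore
$\sigma\times\one_m\onto\pi$.

Proposition~\ref{prop:rigid} now gives $\pi\simeq\tau\times\one_m$. By
Corollary~\ref{cor:rank-two}, $\tau$ is infinite-dimensional and
$H_{1,1}$-distinguished.

\smallskip
\noindent\emph{Sufficiency.}
The representation $\one_n$ is clearly distinguished. Let
$\pi=\tau\times\one_m$ be irreducible, where $\tau\in\Irr(G_2)$ is
infinite-dimensional and $H_{1,1}$-distinguished. By
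Corollary~\ref{cor:rank-two}, $\tau$ has a Shalika functional. By
\ref{S:frob}, $r_{2,m}(\pi)\onto\tau\otimes\one_m$. Hence $\Sh(\pi)\ne0$,
and by Proposition~\ref{prop:compare}(ii) it is enough to show that
$\nu^{1-n}\notin\supp\pi$.

Suppose that $\nu^{1-n}\in\supp\pi$. This character is not in
$\supp\one_m$, so it lies in $\supp\tau$. As $n>2$,
Lemma~\ref{lem:shalika} and \ref{S:ps} give
$\tau\simeq\nu^{n-1}\times\nu^{1-n}$. Then $\pi$ has the same composition
factors as
\begin{align*}
\nu^{1-n}\times\one_m\times\nu^{n-1}=C^\infty(P_{1,m,1}\backslash G_n),
\end{align*}
where $P_{1,m,1}$ is the standard parabolic subgroup of type $(1,m,1)$.
The constants form a proper subrepresentation of this space, which
contradicts the irreducibility of $\pi$.
\end{proof}

\begin{remark}
The proof also shows that the irreducibility requirement in
Conjecture~\ref{conj:main} excludes only
$\tau=\nu^{n-1}\times\nu^{1-n}$, in agreement with \cite{Sha26}. Let $\tau$
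be any other infinite-dimensional irreducible $H_{1,1}$-distinguished
representation, and let $\pi$ be an irreducible subrepresentation of
$\tau\times\one_m$. As above, $r_{2,m}(\pi)\onto\tau\otimes\one_m$ and
$\nu^{1-n}\notin\supp\pi$, so $\pi$ is distinguished and nontrivial. The
proof of necessity, applied with this $\tau$, gives
$\pi\simeq\tau\times\one_m$.
\end{remark}

\end{document}
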